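# A short proof of Xie's compatibility theorem for oscillatory matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $n\times n$ oscillatory matrix $A$, let $e_k(A)$ be the least $m\ge 1$ such that all minors of order $k$ of $A^m$ are positive. Xie proved that if $3\le k\le n-3$ and $e_k(A)\le2$, then $e_j(A)\le 2+\lceil |j-k|/2\rceil$ for $2\le j\le n-2$. We prove this by a single induction, whose step deletes one point from a walk on $\{0,\dots,n\}$. The same induction gives a stronger bound when $k$ is farther from $0$ and $n$. The method also gives short proofs of Xie's other principal results on these exponents.

## 1. Introduction

All matrices are real and $n\times n$, with $n\ge2$. A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. A TN matrix is *oscillatory* if some power of it has all minors positive; in particular, it is then nonsingular.

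Write $\Delta_{S,T}(B)$ for the minor of $B$ with rows $S$ and columns $T$. Put $L_k=\{1,\dots,k\}$ and $R_k=\{n-k+1,\dots,n\}$. For $A$ oscillatory and $B$ nonsingular TN, define
$$e_k(A)=\min\{m\ge1:\text{all minors of order $k$ of $A^m$ are positive}\},$$
$$t_k(B)=\min\{m\ge1:\Delta_{L_k,R_k}(B^m)>0\},$$
with $\min\emptyset=\infty$.

Gantmacher and Krein [4] proved that $\max_k e_k(A)\le n-1$. Fallat and Liu [2] characterized equality, and Zarai and Margaliot [12] computed this maximum for several classes of matrices. The individual exponents $e_k$ were introduced by Alseidi and Garloff [1]. Xie [10] studied the whole profile $(e_1,\dots,e_n)$, and in [11] its behaviour under bandwidth constraints. The culminating result of [10] is the following.

**Theorem 1** (Xie [10, Theorem 8.10]). *Let $3\le k\le n-3$ and $2\le j\le n-2$.*

*(a) If $B$ is nonsingular TN and $t_k(B)\le2$, then $t_j(B)\le 2+\lceil |j-k|/2\rceil$.*

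*(b) If $A$ is oscillatory and $e_k(A)\le2$, then $e_j(A)\le 2+\lceil |j-k|/2\rceil$.*

*In particular, $e_k(A)\le2$ implies $e_{k+2}(A)\le3$ for $3\le k\le n-4$.*

Xie states (a) for a sequence of elementary bidiagonal factors. That statement is the case in which $B$ is their product.

**The previous proof.** The only earlier proof I know is the one in [10]. After translating the problem into rank tables of permutations, it has three parts.

1. A case analysis of rectangle counts gives the case $j=k+2$ (Lemmas 8.1 and 8.2).
2. For $k\ge4$, this is combined with three further inequalities, each proved by a scheduling construction (Lemma 5.5, Theorem 5.7 and Lemma 8.5).
3. For $k=3$, the permutation is reduced to one of four extremal forms, and the iterates of three model permutations are computed (Lemmas 8.6–8.9).

**What is new.** We replace all three parts by one lemma and one induction, which make up Section 3. The inequality $t_j>m$ says that some $m$-step walk from $j$ to $n-j$ costs less than $j$. The hypothesis $t_k\le2$ forces the deletion of a peak or valley of a walk to save at least $2$, unless it lies within distance $2$ of $0$ or $n$. Thus one step is worth two orders, which explains the slope $1/2$.

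Section 2 proves the known translation into walks from scratch, working directly with ranks of submatrices. Sections 2 and 3 together are the complete proof of Theorem 1. Section 4 gives a new extension. Section 5 recovers the other principal results of [10], including sharpness.

**Tools.** We use no result of [10]. We use the Cauchy–Binet formula and two other classical facts.

*The Loewner–Whitney theorem* ([5, 9]; see [3, Theorem 12]). Every nonsingular TN matrix is a product of *elementary factors*: positive diagonal matrices, upper factors $I+aE_{i,i+1}$ and lower factors $I+aE_{i+1,i}$. Here $a>0$ and the $E_{i,j}$ are the matrix units.

*Jacobi's identity.* Let $D=\operatorname{diag}(1,-1,1,\dots)$ and $B^\vee=DB^{-1}D$. Then $\Delta_{S,T}(B^\vee)=\Delta_{T^c,S^c}(B)/\det B$.

So if $B$ is nonsingular TN, then so is $B^\vee$. Since $(B^\vee)^m=(B^m)^\vee$, we also have
$$t_k(B^\vee)=t_{n-k}(B)\qquad(1\le k<n).\tag{1}$$

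## 2. From minors to walks

Throughout, $B$ is nonsingular TN and $u^+=\max\{u,0\}$.

### Two corner minors suffice

The first lemma is [10, Theorem 4.1], where it is noted that it also follows from Pinkus [7]. We give a condensed form of Xie's argument.

**Lemma 2.** *If $\Delta_{L_k,R_k}(B)>0$ and $\Delta_{R_k,L_k}(B)>0$, then all minors of order $k$ of $B$ are positive.*

*Proof.* List each $k$-subset of $\{1,\dots,n\}$ increasingly, and order these subsets componentwise by $\preceq$. We claim that there are order-preserving maps $\lambda,\rho$, with $\lambda(S)\preceq S\preceq\rho(S)$, such that $\{T:\Delta_{S,T}(B)>0\}$ is the interval $[\lambda(S),\rho(S)]$. This holds for $B=I$. We show that it survives right multiplication by an elementary factor $F$.

Let $F=I+aE_{i,i+1}$. If $i\in X$ and $i+1\notin X$, let $\varphi(X)$ be $X$ with $i$ replaced by $i+1$. Otherwise let $\varphi(X)=X$. The map $\varphi$ preserves order, because if $X\preceq Y$ have $i$ in the same coordinate and $i+1\in Y$, then $i+1\in X$.

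We have $\Delta_{X,T}(F)>0$ exactly when $T\in\{X,\varphi(X)\}$. By Cauchy–Binet, multiplication by $F$ therefore changes a support $[P,Q]$ into
$$[P,Q]\cup\varphi([P,Q])\subseteq[P,\varphi(Q)].$$
Equality holds here. Indeed, let $T\in[P,\varphi(Q)]\setminus[P,Q]$. The componentwise minimum $X$ of $T$ and $Q$ lies in $[P,Q]$, and it is $T$ with $i+1$ replaced by $i$. Hence $T=\varphi(X)$.

So $F$ replaces $\rho$ by $\varphi\circ\rho$ and leaves $\lambda$ unchanged. A lower factor acts symmetrically on $\lambda$, and a diagonal factor changes nothing. This proves the claim.

The sets $L_k$ and $R_k$ are the least and greatest $k$-subsets. The hypotheses give $\rho(L_k)=R_k$ and $\lambda(R_k)=L_k$. By monotonicity, $\rho(S)=R_k$ and $\lambda(S)=L_k$ for every $S$. ∎

### Corner ranks

For $0\le p,q\le n$, let $d(p,q)=d_B(p,q)$ be the rank of the submatrix of $B$ in rows $1,\dots,p$ and columns $q+1,\dots,n$. Adding a row or column raises a rank by $0$ or $1$, and $d(p,0)=p$. Hence
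$$d(p',q')\le d(p,q)+(p'-p)^++(q-q')^+,\qquad d(p,q)\ge(p-q)^+.\tag{2}$$

Let $\pi(i)=\pi_B(i)$ be the least $p$ such that, within the first $p$ rows, column $i$ is not in the span of the later columns. Adding columns from right to left gives
$$d(p,q)=\#\{i>q:\pi(i)\le p\}.\tag{3}$$
Since $d(p,0)=p$ for all $p$, the map $\pi$ is a permutation.

**Lemma 3.** *Put $\sigma=d(p,x)+d(x,q)-d(p,q)$.*

*(a) Always $\sigma\ge0$.*

*(b) If $p\le x\le q$, then $\sigma\ge\max\{d(p,x),d(x,q)\}$.*

*(c) If $x\ge\max\{p,q\}$ or $x\le\min\{p,q\}$, then $\sigma\ge d(x,x)$.*

*Proof.* (a) By (2), $d(p,q)\le d(x,q)+(p-x)^+\le d(x,q)+d(p,x)$.

(b) By (2), $d(p,q)$ is at most each of $d(p,x)$ and $d(x,q)$.

(c) This is the familiar Monge property of rank tables. By (3),
$$\sigma-d(x,x)=\sum_i\bigl(\mathbf 1_{\pi(i)\le p}-\mathbf 1_{\pi(i)\le x}\bigr)\bigl(\mathbf 1_{i>x}-\mathbf 1_{i>q}\bigr).$$
Both factors are $\le0$ in the first case, and both are $\ge0$ in the second. ∎

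The next lemma is the matrix form of the min-plus formula for the Demazure product of permutations. See Tiskin [8, Chapter 3], Pflueger [6] and [10, Lemma 7.5]. We prove it directly.

**Lemma 4.** *For nonsingular TN matrices $A$ and $B$,*
$$d_{AB}(p,q)=\min_{0\le x\le n}\bigl(d_A(p,x)+d_B(x,q)\bigr).$$

*Proof.* The min-plus product is associative, so we may assume that $B$ is an elementary factor. Fix $p$ and $q$.

Suppose $B$ is not of the form $I+aE_{q,q+1}$. Then right multiplication by $B$ preserves the span of the last $n-q$ columns of any matrix. So $d_{AB}(p,q)=d_A(p,q)$ and $d_B(x,q)=d_I(x,q)=(x-q)^+$. The formula follows from (2), with the minimum at $x=q$.

Now let $B=I+aE_{q,q+1}$. Then $d_B(x,q)$ is $0$ for $x<q$, is $1$ for $x=q$, and is $x-q$ for $x>q$. By (2), the right side equals
$$\min\{d_A(p,q-1),\ d_A(p,q+1)+1\}.$$
Let $v_1,\dots,v_n$ be the columns of $A$ cut to the first $p$ rows, and let $V$ be the span of $v_{q+2},\dots,v_n$. The right side is $\dim V$ if $v_q,v_{q+1}\in V$, and $\dim V+1$ otherwise. The left side is the dimension of the span of $V$ and $av_q+v_{q+1}$.

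It remains to show that $av_q+v_{q+1}\notin V$ if $v_q$ or $v_{q+1}$ lies outside $V$. Choose a basis $M$ of $V$ among $v_{q+2},\dots,v_n$, in the original order. The minors of order $\dim V+1$ of $[v_q,M]$ and $[v_{q+1},M]$ are minors of $A$, so they are nonnegative. At least one is positive. By linearity, the corresponding minor of $[av_q+v_{q+1},M]$ is positive. ∎

### Walks

An *$m$-step walk*, where $m\ge1$, is any sequence $(c_0,\dots,c_m)$ in $\{0,\dots,n\}$. Its *cost* is $\sum_{i=1}^m d(c_{i-1},c_i)$. For $1\le k<n$, it is a *$k$-walk* if $c_0=k$ and $c_m=n-k$. A $k$-walk is *cheap* if it costs less than $k$.

The number $\sigma$ in Lemma 3 is the cost saved by deleting an interior point $x$ whose neighbours are $p$ and $q$. In particular, deleting an interior point never raises the cost.

By Lemma 4, the least cost of an $m$-step $k$-walk is $d_{B^m}(k,n-k)$. This is less than $k$ exactly when $\Delta_{L_k,R_k}(B^m)=0$. Deleting points shows that if this minor vanishes for $B^m$, then it vanishes for all lower positive powers. Therefore
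$$t_k(B)\le m\iff\text{no $m$-step $k$-walk is cheap}.\tag{4}$$
This is the criterion of [10, Theorem 7.6]. Since corner minors stay positive once they are positive, Lemma 2 also gives, for oscillatory $A$,
$$e_k(A)=\max\{t_k(A),t_k(A^T)\}.\tag{5}$$

## 3. Proof of Theorem 1

Write $t_k=t_k(B)$.

**Lemma 5 (deletion).** *Let $1\le j<J<n$ and $r=J-j$. Suppose that $t_j\le m$ and $(r-1)m<j$. Then every cheap $(m+1)$-step $J$-walk has an interior point $y>j$, and a later interior point $x<n-j$, with $d(y,y)<r$ and $d(x,x)<r$.*

*Proof.* Let $C=(J,c_1,\dots,c_m,n-J)$ be cheap, so that it costs less than $j+r$. Move its endpoints to get the $j$-walk
$$W=(w_0,\dots,w_{m+1})=(j,c_1,\dots,c_m,n-j).$$
By (2), no step of $W$ costs more than the corresponding step of $C$. By (4), deleting any one interior point of $W$ leaves a walk of cost at least $j$. So *each such deletion saves less than $r$*.

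*The first and last steps of $W$ go strictly up.* If $c_1\le j$, then (2) gives
$$d(j,w_2)\le (j-c_1)+d(c_1,w_2)\le d(J,c_1)+d(c_1,w_2)-r.$$
Deleting $c_1$ from $W$ would then leave cost at most $\operatorname{cost}(C)-r<j$, which is impossible. Likewise, if $c_m\ge n-j$, then
$$d(w_{m-1},n-j)\le d(w_{m-1},c_m)+(c_m-n+j)\le d(w_{m-1},c_m)+d(c_m,n-J)-r,$$
and deleting $c_m$ gives the same contradiction.

*Some step of $W$ goes strictly down.* Suppose not. Every step has an interior endpoint, so by Lemma 3(b) every step costs at most $r-1$. Again by Lemma 3(b), deleting $c_1$ saves at least the cost of the first step. This leaves cost at most $(r-1)m<j$, which is impossible.

Let $y$ be the start of the first downward step of $W$, and let $x$ be the end of the last one. Both are interior points, with $y\ge c_1>j$ and $x\le c_m<n-j$. The point $y$ is at least as large as both its neighbours in $W$, and $x$ is at most as large as both of its own. By Lemma 3(c), deleting $y$ saves at least $d(y,y)$, and deleting $x$ saves at least $d(x,x)$. So both numbers are less than $r$. ∎

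For $m=r=2$, the two endpoint estimates above are the two easy cases in the proof of [10, Lemma 8.1].

**Proof of Theorem 1.** By (5), part (b) follows from part (a) applied to $A$ and $A^T$. By (1), it suffices to prove (a) for orders at least $k$.

Since $t_k\le2$, no walk $(k,x,n-k)$ is cheap. With (2), this gives
$$k\le d(k,x)+d(x,n-k)\le 2d(x,x)+(k-x)^++(x-n+k)^+,$$
that is,
$$2d(x,x)\ge\min\{x,\ n-x,\ k,\ n-k\}\qquad(0\le x\le n).\tag{6}$$
As $k\ge3$ and $n-k\ge3$, we get $d(x,x)\ge2$ for $3\le x\le n-3$, and $d(x,x)\ge1$ for $0<x<n$.

We show by induction on $m\ge2$ that $t_J\le m$ whenever
$$k\le J\le\min\{k+2(m-2),\ n-2\}.$$
This is the required bound. The case $m=2$ is the hypothesis.

For the step from $m$ to $m+1$, put $j=k+2(m-2)$. The only new orders are $J\in\{j+1,j+2\}$ with $J\le n-2$. Suppose that for such a $J$ there is a cheap $(m+1)$-step $J$-walk $C$.

We have $t_j\le m$ by induction, and $j\ge2m-1>m$. So Lemma 5 applies with $r\le2$. It gives a point $y>3$ of $C$ and a later point $x<n-3$, with $d(y,y)\le1$ and $d(x,x)\le1$. By (6), $y\ge n-2$ and $x\le2$. Deleting all other interior points and using (2), we obtain
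$$\operatorname{cost}(C)\ \ge\ d(J,y)+(y-x)+d(x,n-J)\ \ge\ d(J,n-2)+(n-4)+d(2,n-J).$$

If $J\le n-4$, the right side is at least $J$. Otherwise its two outer terms are each at least $1$:

- For $J=n-2$, they are $d(n-2,n-2)$ and $d(2,2)$.
- For $J=n-3$, they are at least $d(n-3,n-3)-1$ and $d(3,3)-1$, by (2).

The right side is then at least $n-2\ge J$. So $C$ is not cheap, a contradiction. By (4), $t_J\le m+1$. ∎

## 4. An extension

Theorem 1 is the case $s=2$ of the following statement.

**Theorem 6.** *Let $s\ge2$ be an integer, and let $\min\{k,n-k\}\ge4s-5$. If $B$ is nonsingular TN and $t_k(B)\le2$, then*
$$t_j(B)\le2+\left\lceil\frac{|j-k|}{s}\right\rceil\qquad\text{whenever }\min\{j,n-j\}\ge2s-2.$$
*The same implication holds for the exponents $e_j(A)$ of an oscillatory matrix.*

For example, if $7\le k\le n-7$ and $e_k(A)\le2$, then $e_{k\pm3}(A)\le3$. Theorem 1 gives only $4$.

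*Proof.* Run the same induction with $j=k+s(m-2)$, with $j<J\le j+s$, and with $h=n-J\ge2s-2$. Both $k$ and $n-k$ exceed $2s-2$. Hence $(s-1)m<j$, and Lemma 5 applies to any cheap $(m+1)$-step $J$-walk $C$. By (6), the points it gives satisfy $n-y\le2s-2$ and $x\le2s-2$. As before,
$$\operatorname{cost}(C)\ge d(J,y)+(y-x)+d(x,h)=n-\bigl[n-y-d(J,y)\bigr]-\bigl[x-d(x,h)\bigr].$$

Each bracket is at most $h/2$. This is clear if $h\ge4s-4$. Otherwise $h\le\min\{k,n-k\}<J$, so (6) gives $d(J,J)\ge h/2$ and $d(h,h)\ge h/2$. Since $y\ge J$ and $x\le h$, (2) bounds the two brackets by $h-d(J,J)$ and $h-d(h,h)$, respectively.

Thus $\operatorname{cost}(C)\ge n-h=J$, a contradiction. ∎

## 5. The other principal results of [10], and sharpness

The results in this section are due to Xie. None of them was needed for the induction in Section 3.

**Supports, corners and duality.** The proof of Lemma 2 shows that, for each row set, the column sets of the positive minors form an interval. Concatenating factorizations gives $\lambda_{AB}=\lambda_B\circ\lambda_A$ and $\rho_{AB}=\rho_B\circ\rho_A$. The corner formula for $e_k$ is (5). If $A$ is oscillatory, Jacobi's identity applied to $A^m$ shows that $A^\vee$ is oscillatory, with $e_k(A^\vee)=e_{n-k}(A)$ for $1\le k<n$. Always $e_n=1$.

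**Pairwise inequalities.** Call $\pi_B$ *connected* if $d(x,x)\ge1$ for $0<x<n$. If instead $d(x,x)=0$ for such an $x$, then all walks $(1,x,\dots,x,n-1)$ cost $0$, so $t_1=\infty$.

**Proposition 7.** *Suppose $\pi_B$ is connected. For orders in $\{1,\dots,n-1\}$:*

*(a) $t_k\le\max\{k,n-k\}$.*

*(b) $|t_{k+1}-t_k|\le1$.*

*(c) If $\max_i k_i\le j\le k_1+\dots+k_l$, then $t_j\le t_{k_1}+\dots+t_{k_l}$.*

*Proof.* A cheap $k$-walk avoids $0$ and $n$, by Lemma 3(a) and $d(k,0)=d(n,n-k)=k$.

(a) Take a cheap $m$-step $k$-walk. As long as possible, delete an interior point that is not strictly between its neighbours. Each deletion saves at least $1$ by Lemma 3(c), so there are fewer than $k$ deletions. The remaining walk goes strictly up at every step or at none. In the first case it has at most $n-2k$ steps, so $m<n-k$. In the second case each remaining step costs at least $1$, so the original cost was at least $m$, and $m<k$. Now apply (4).

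(b) By Lemma 5 with $r=1$, a cheap $(k+1)$-walk with $t_k+1$ steps would visit some $y>k$ with $d(y,y)=0$. This forces $y=n$, which is impossible. So $t_{k+1}\le t_k+1$. By (1) and (a), $t_1(B^\vee)$ is finite, so $\pi_{B^\vee}$ is connected. Applying the inequality to $B^\vee$ gives $t_k\le t_{k+1}+1$.

(c) Suppose there is a cheap $j$-walk with $\sum_i t_{k_i}$ steps. Cut it into consecutive pieces with $t_{k_i}$ steps. Consider the $i$th piece, from $p$ to $q$, and put $k=k_i$. Moving its endpoints to $k$ and $n-k$ gives a $k$-walk that is not cheap. By (2), the piece therefore costs at least
$$k-(k-p)^+-(q-n+k)^+.$$
By (2), the rest of the walk costs at least $(j-p)^++(q-n+j)^+$. If $p<k$ or $q>n-k$, the total is at least $k+(j-k)=j$, which is impossible. Hence the $i$th piece costs at least $k_i$ for every $i$. The total is again at least $j$, a contradiction. ∎

Part (c) contains both subadditivity and the comparison $t_j\le\lceil j/k\rceil t_k$ for $j\ge k$. By (5), this comparison and parts (a) and (b) also hold for the exponents $e_k$ of an oscillatory matrix.

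**All profiles.** By (3) and the proof of Lemma 4, right multiplication by $I+aE_{i,i+1}$ puts $\pi(i),\pi(i+1)$ in decreasing order. Lower and diagonal factors leave $\pi$ unchanged. Thus $\pi_B$ depends only on the ordered positions of the upper factors, not on their values. By (3) and (4), $t_k(B)$ depends only on $\pi=\pi_B$, so we may write it as $t_k(\pi)$.

Every permutation $\pi$ can be reached from the identity by such exchanges. Hence it is the permutation of some product $U_\pi$ of factors $I+E_{i,i+1}$. The matrix $A=U_\tau^TU_\pi$ is an integer TN matrix of determinant one, with $\pi_A=\pi$ and $\pi_{A^T}=\tau$.

By Lemma 2, Proposition 7(a) and the remark preceding that proposition, a nonsingular TN matrix $A$ is oscillatory exactly when $\pi_A$ and $\pi_{A^T}$ are connected. The profiles of oscillatory matrices are therefore exactly the vectors
$$e_k=\max\{t_k(\pi),t_k(\tau)\}\quad(1\le k<n),\qquad e_n=1,$$
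with $\pi,\tau$ connected. Each has an integer realization of determinant one.

**Sharpness.** Taking $\tau=\pi$, it suffices to exhibit connected permutations.

For $1\le s<n$, let $\pi=(s+1,\dots,n,1,\dots,s)$. By (3), $t_s=1$ and $d(p,q)\le\max\{s,p-q\}$. If $ms<j<n$, a monotone $m$-step $j$-walk with steps as equal as possible costs at most $\max\{ms,2j-n\}<j$. Together with Proposition 7(c), this gives
$$t_j=\lceil j/s\rceil\qquad(s\le j<n).$$

- For $s=1$ we get $t_j=j$. This example and its dual under (1) attain the bounds in Proposition 7(a) and (b). Since $t_2=2$ and $t_4=4$, Theorem 1 fails for $k=2$.
- For $s=2$ and $n\ge7$ we get $t_3=2$ and $t_5=3$. So the constant $3$ in Theorem 1 cannot be lowered.

Finally, take Xie's example $\pi=(2,5,6,4,1,7,3)$, with $n=7$. For $x=0,\dots,7$, the walks $(4,x,3)$ cost $4,4,4,5,5,4,4,4$, so $t_4\le2$. The walk $(6,5,2,1)$ costs $1+3+1<6$, so $t_6>3$. Thus the implication $e_k\le2\Rightarrow e_{k+2}\le3$ fails for $k=n-3$, and Theorem 1 does not extend to $j=n-1$.
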